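# Insoluble locally finite groups $G$ with three $\mathrm{Aut}(G)$-orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite group with three automorphism orbits is metabelian, and all such groups are known. We show that the situation is completely different for locally finite groups. There are $2^{\aleph_0}$ countable, perfect, characteristically simple, locally finite groups of exponent $5$ with exactly three automorphism orbits. None of them is residually finite, which answers Problem 21.39 of the Kourovka Notebook. The groups come from commutative algebras in the Verlinde category of characteristic $5$. Conversely, a hyperabelian group with three automorphism orbits is either metabelian or comes from such an algebra, so the prime $5$ is a genuine exception.

## 1. Introduction

Let $\omega(G)$ be the number of orbits of $\mathrm{Aut}(G)$ on a group $G$, and call $G$ an *$n$-orbit group* if $\omega(G)=n$. The finite $3$-orbit groups were classified by Laffey and MacHale [LM], Bors and Glasby [BG], Li and Zhu [LZ] and Glasby [Gl]. The classification starts from the fact that such a group has a characteristic subgroup $N$ with $N$ and $G/N$ elementary abelian. Infinite metabelian $3$-orbit groups appear in [MS] and [Gl]. For arbitrary groups no such structure exists, as there are infinite groups with two conjugacy classes [Os]. It is natural to ask whether the finite theory survives in locally finite groups.

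The key case is that of a characteristically simple group. The familiar locally finite examples with $\omega(G)<\infty$ are elementary abelian groups and Boolean powers of finite simple groups [A], and these are residually finite. Dantas and de Melo asked whether there is an example which is not residually finite [K, Problem 21.39]. Recently Dantas and de Sousa [DS] considered groups having a finite characteristic series with residually finite, characteristically simple factors. They proved that such a group is soluble-by-finite if $\omega(G)\le7$, and that this fails for $\omega(G)=8$.

We answer the question of Dantas and de Melo with only three orbits.

**Theorem 1.1.** *There is a countably infinite, locally finite $3$-orbit group $G$ of exponent $5$ which is perfect and characteristically simple. It is a $3$-Engel group, it is generated by its abelian normal subgroups, and it has no proper subgroup of finite index.*

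The group has the form $U(R)=\{1+x+\frac12x^2\mid x\in R_1\}$. Here $R$ is a local commutative algebra in a tensor category of characteristic $5$, and $R_1$ is a space of "pure quaternions" over $R$ satisfying $x^3=0$. Table 1 describes the orbits.

**Table 1.** The $\mathrm{Aut}(G)$-orbits on $G=U(R)$.

| Orbit | Condition on $x\in R_1$ | Subalgebra of $R$ generated by $x$ | Normal closure |
|---|---|---|---|
| $\{1\}$ | $x=0$ | $\mathbf 1$ | trivial |
| $\Omega_1$ | $x\ne0,\ x^2=0$ | $T_1=\mathbf 1\oplus X$ | abelian |
| $\Omega_2$ | $x^2\ne0$ | $T_2=\mathbf 1\oplus X\oplus\mathbf 1$ | class $2$ |

A group is *hyperabelian* if each nontrivial quotient has a nontrivial abelian normal subgroup. This class is closed under subgroups and quotients. It contains the soluble groups and the group of Theorem 1.1. Within it, both the prime and the construction are forced.

**Theorem 1.2.** *Let $G$ be a hyperabelian group.*

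*(a) If $\omega(G)\le2$, then $G$ is abelian.*

*(b) If $\omega(G)=3$, then either $G$ is metabelian, or $G$ is a perfect, locally finite $3$-Engel group of exponent $5$. In the second case $G\cong U(R)$ for a local algebra $R$ over $\mathbb F_5$ such that $\mathrm{Aut}(R)$ has three orbits on $R_1$.*

**Corollary 1.3.** *The conclusions of Theorem 1.2 hold for every locally finite group of exponent $2,3,4,5$ or $7$. In particular, three is the least number of orbits of a non-abelian locally finite group of exponent $5$.*

The exceptional groups are plentiful.

**Theorem 1.4.** *There are $2^{\aleph_0}$ pairwise non-isomorphic groups satisfying Theorem 1.1. There are also groups of every uncountable cardinality with all the other properties listed there.*

Theorem 1.1 has a consequence for permutation groups. The holomorph of a finite $3$-orbit group is always imprimitive. The holomorph of our group is a *primitive* group of rank $3$ with an insoluble regular normal $5$-subgroup.

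Theorem 1.1 also bears on Wilson's conjecture [W], which asserts that a countable locally nilpotent group with finitely many automorphism orbits on $G^n$ for every $n$ is nilpotent. For $3$-Engel groups of exponent $5$ this is a theorem of d'Elbée [E1, E2], and $n=4$ suffices [ET, §1.4]. Our group shows that $n=1$ does not even give solubility.

Insoluble locally finite groups of exponent $5$ were first found by Bachmuth, Mochizuki and Walkup [BMW]; see also [BM] and Razmyslov [R]. What is new here is that such a group can have so many automorphisms. We build the automorphisms by Fraïssé's method, and the difficulty is to amalgamate two groups over a cyclic subgroup without losing local finiteness or the exponent. We do this by taking tensor products of algebras in the Verlinde category, which is due to Gelfand and Kazhdan [GK] and Georgiev and Mathieu [GM]. For the theory of group schemes in that category see [V]; we do not need it.

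Section 2 introduces the algebras and Section 3 the groups. Theorem 1.1 is proved in Section 4. Sections 5 and 6 prove Theorem 1.2 and Corollary 1.3, and Section 7 proves Theorem 1.4. Commutators are left-normed. No machine computation is used.

## 2. Preparation for a proof of Theorem 1.1

Let $k$ be a field of characteristic $5$. We use the following known fact [GK, GM, O, EO].

**Fact 2.1.** *There is a $k$-linear, semisimple, rigid symmetric tensor category with exactly two simple objects $\mathbf 1$ and $X$, such that*
$$\mathrm{End}(\mathbf 1)=\mathrm{End}(X)=k,\qquad X\otimes X\cong\mathbf 1\oplus X,\qquad \dim X=3\in k .$$

We recall its origin. Let $J_i$ be the indecomposable $k\mathrm C_5$-module of dimension $i$. Factor the category of finite-dimensional $k\mathrm C_5$-modules by the morphisms $f$ with $\mathrm{tr}(fg)=0$ for all $g$ in the opposite direction. The quotient is the Verlinde category. It is semisimple, with simple objects $J_1,\dots,J_4$, while $J_5$ becomes zero. Algebraic closure of $k$ is not needed, since each $\mathrm{End}(J_i)$ has residue field $k$. As $J_3\otimes J_3\cong J_1\oplus J_3\oplus J_5$, the direct sums of copies of $\mathbf 1=J_1$ and $X=J_3$ form the required category.

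Let $\mathcal C$ be obtained from this category by allowing infinite direct sums. Every object has the form
$$V=(V_0\otimes\mathbf 1)\oplus(V_1\otimes X),\qquad V_0=\mathrm{Hom}(\mathbf 1,V),\quad V_1=\mathrm{Hom}(X,V).$$
A morphism is a pair of $k$-linear maps, so every subobject is a direct summand. We call $V$ *finite* if $V_0$ and $V_1$ are finite-dimensional. Finite objects have duals, and $X^*\cong X$.

The next lemma is a special case of computations in [EOV].

**Lemma 2.2.** *We have $S^2X\cong\mathbf 1$, $\Lambda^2X\cong X$ and $S^3X=0$.*

*Proof.* Since $3!$ is invertible in $k$, the objects $S^2X$ and $S^3X$ are the images of the symmetrizing idempotents. Their dimensions are those of $S^2J_3$ and $S^3J_3$, namely $6=1$ and $10=0$ in $k$. The summands $0,\mathbf 1,X,\mathbf 1\oplus X$ of $X\otimes X$ have dimensions $0,1,3,4$. Hence $S^2X\cong\mathbf 1$ and $\Lambda^2X\cong X$. Now $S^3X$ is a summand of $S^2X\otimes X\cong X$ of dimension $0$, so it is zero. ∎

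Let $R$ be a commutative, associative, unital algebra in $\mathcal C$ with multiplication $\mu$. For subobjects $M,N$ write $MN=\mu(M\otimes N)$.

**Definition 2.3.** We call $R$ *local* if $R=\mathbf 1\oplus\mathfrak m$, where $\mathbf 1$ is the image of the unit and $\mathfrak m$ is an ideal all of whose finite subobjects are nilpotent.

In this case $R_0$ is an ordinary commutative local ring with nil maximal ideal $\mathfrak m_0$, and $R_1=\mathfrak m_1$. Tensor products, nonzero quotients and unions of chains of local algebras are local. By Lemma 2.2 the symmetric algebra of $X$ is
$$T_2=\mathbf 1\oplus X\oplus S^2X .$$
Put $T_1=T_2/S^2X$. Both algebras are finite and local.

For $x,y\in R_1$ put $x\cdot y=\mu\circ(x\otimes y)\colon X\otimes X\to R$. Write $xR$ and $x\mathfrak m$ for the ideals $x(X)R$ and $x(X)\mathfrak m$.

**Lemma 2.4.** *Let $R$ be local and $0\ne x\in R_1$.*

*(a) We have $(xR)^3=0$. The morphism $x$ extends to an embedding $T_1\to R$ if $x\cdot x=0$, and to an embedding $T_2\to R$ otherwise.*

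*(b) We have $x(X)\cap x\mathfrak m=0$.*

*Proof.* (a) The morphism $x$ extends to a homomorphism $T_2\to R$, so $x(X)^3=0$. The kernel lies in $X\oplus S^2X$ and does not contain $X$. The two summands are non-isomorphic simple objects, so the kernel is $S^2X$ or $0$.

(b) Put $Y=x(X)$. If the intersection is nonzero, then $Y\subseteq Y\mathfrak m$ because $Y$ is simple. Thus $Y\subseteq YM$ for some finite $M\subseteq\mathfrak m$. Then $Y\subseteq YM^n=0$ for large $n$, a contradiction. ∎

## 3. The groups $U(R)$

The object $E=X\otimes X^*$ is an associative unital algebra in $\mathcal C$, the analogue of a matrix algebra, and its trace form $E\otimes E\to\mathbf 1$ is non-degenerate. We have $E=\mathbf 1\oplus X$, where $\mathbf 1$ is the image of the unit. The trace vanishes on $X$. Non-degeneracy therefore shows that the component $X\otimes X\to\mathbf 1$ of the multiplication is nonzero.

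Dualizing gives a coassociative coalgebra $C=\mathbf 1\oplus X$ whose counit is the projection onto $\mathbf 1$. Let
$$\delta\colon\mathbf 1\to X\otimes X,\qquad\gamma\colon X\to X\otimes X$$
be the indicated components of its comultiplication $\Delta$. Then $\delta\ne0$. For a local algebra $R$, the space
$$\mathcal E(R)=\mathrm{Hom}(C,R)=R_0\oplus R_1$$
is an ordinary associative $k$-algebra under the convolution product $fg=\mu\circ(f\otimes g)\circ\Delta$. This construction is functorial in $R$.

**Lemma 3.1.** *Let $R$ be local and $x,y\in R_1$.*

*(a) $R_0$ is a central subalgebra of $\mathcal E(R)$ and $R_0R_1\subseteq R_1$. These products agree with those of $R$.*

*(b) Put $(x,y)=\frac12(xy+yx)$ and $[x,y]=xy-yx$. Then*
$$(x,y)=(x\cdot y)\circ\delta\in R_0,\qquad [x,y]=2\,(x\cdot y)\circ\gamma\in R_1 .$$

*(c) We have $x^3=0$. Moreover, $x^2=0$ if and only if $x\cdot x=0$.*

*(d) We have $[y,x,x]=x^2y$ and $[y,x,x,x]=0$.*

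*(e) We have $\gamma\ne0$.*

*Proof.* Part (a) follows from the counit axiom and the commutativity of $R$.

By definition $xy=(x\cdot y)\circ\delta+(x\cdot y)\circ\gamma$. The morphism $y\cdot x$ is $x\cdot y$ composed with the symmetry of $X\otimes X$. By Lemma 2.2 this symmetry fixes $\delta$ and negates $\gamma$. This proves (b).

The element $x^3$ factors through the threefold product $X^{\otimes3}\to R$, which is zero by Lemma 2.4(a). The morphism $x\cdot x$ vanishes on $\Lambda^2X$, and $\delta$ maps $\mathbf 1$ isomorphically onto $S^2X$. This proves (c).

Linearizing $x^3=0$ gives $xyx=-2x^2y$. Hence
$$[y,x,x]=2x^2y-2xyx=6x^2y=x^2y,\qquad [y,x,x,x]=yx^3-x^3y=0 .$$

Finally, let $x,y$ be the generators of the two factors of $T_2\otimes T_1$. Then $x^2y$ is the tensor product of two nonzero morphisms, so it is nonzero. By (d) we have $[y,x]\ne0$, whence $\gamma\ne0$. ∎

For $x\in R_1$ put $\exp x=1+x+\frac12x^2$, and let $U(R)=\{\exp x\mid x\in R_1\}$. Clearly $\exp$ is a bijection $R_1\to U(R)$.

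**Lemma 3.2.** *The set $U(R)$ is a subgroup of $\mathcal E(R)^\times$. We have $\exp x\exp y=\exp(x*y)$, where*
$$x*y=x+y+\tfrac12[x,y]+\tfrac12\bigl([y,x,x]+[x,y,y]\bigr).\tag{1}$$
*The normal closure of $\exp x$ has class at most $2$, and it is abelian if $x^2=0$. The group $U(R)$ is $3$-Engel, locally finite and of exponent dividing $5$.*

*Proof.* By Lemma 3.1(a,b), the map $\overline{r+x}=r-x$, for $r\in R_0$ and $x\in R_1$, is an anti-automorphism of $\mathcal E(R)$. As $x^4=0$, we have $\exp x\,\overline{\exp x}=1$. Multiplying out gives $\exp x\exp y=r+z$, where $z=x*y$ by Lemma 3.1(d) and
$$r=(1+\tfrac12x^2)(1+\tfrac12y^2)+(x,y).\tag{2}$$
Now $r^2-z^2=(r+z)\overline{(r+z)}=1$. The element $s=1+\frac12z^2$ also satisfies $s^2=1+z^2$. So $(r-s)(r+s)=0$. Since $r+s\in2+\mathfrak m_0$ is a unit, $r=s$. Thus $r+z=\exp z$. Formula (1) gives $(\exp x)^n=\exp(nx)$ for all integers $n$, so $U(R)$ is a group of exponent dividing $5$.

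For an ideal $I$ of $R$, the space $\mathcal E(I)=\mathrm{Hom}(C,I)$ is an ideal of $\mathcal E(R)$, and $\mathcal E(I)\mathcal E(J)\subseteq\mathcal E(IJ)$. So if $I^{c+1}=0$, then $U(R)\cap(1+\mathcal E(I))$ is a normal subgroup of class at most $c$. Take $I=xR$. Then $I^3=0$, and $I^2=0$ if $x^2=0$. This proves the claims about normal closures, and the $3$-Engel law follows. By Fitting's theorem every finitely generated subgroup is nilpotent, and hence finite. ∎

## 4. Proof of Theorem 1.1

Call a finite local algebra $T$ *split* if, for every local algebra $R$ containing $T$, there is a $T$-module morphism $R\to T$ which is the identity on $T$. Call a finite local algebra $F$ *Frobenius* if there is a morphism $\lambda\colon F\to\mathbf 1$ such that $\lambda\circ\mu$ is a non-degenerate pairing.

**Lemma 4.1.** *Frobenius algebras are split, and so are $T_1$ and $T_2$. Every finite local algebra embeds in a Frobenius algebra.*

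*Proof.* Let $F\subseteq R$ be Frobenius. Extend $\lambda$ to a morphism $\lambda'\colon R\to\mathbf 1$. Let $\theta\colon R\to F^*$ be adjoint to the pairing $\lambda'\circ\mu\colon R\otimes F\to\mathbf 1$. By associativity, $\theta$ is a morphism of $F$-modules. Its restriction $\theta_F$ to $F$ is an isomorphism, so $\theta_F^{-1}\circ\theta$ is the required retraction.

The algebra $T_2$ is Frobenius, with $\lambda$ the projection onto $S^2X\cong\mathbf 1$. Indeed, this pairs $\mathbf 1$ with $S^2X$, and it induces a nonzero pairing on the simple object $X$.

Now let $T_1=\mathbf 1\oplus X\subseteq R$. By Lemma 2.4(b) there is a morphism $\pi\colon\mathfrak m\to X$ which is the identity on $X$ and vanishes on $X\mathfrak m$. Put $\rho=\mathrm{id}_{\mathbf 1}\oplus\pi\colon R\to T_1$. The two morphisms $\rho\circ\mu$ and $\mu\circ(\mathrm{id}\otimes\rho)$ from $X\otimes R$ to $T_1$ clearly agree on $X\otimes\mathbf 1$. On $X\otimes\mathfrak m$ the first vanishes by the choice of $\pi$, and the second vanishes because $XX=0$ in $T_1$. So $\rho$ is $T_1$-linear.

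Finally, let $D$ be a finite local algebra. Form the usual trivial extension $D\oplus D^*$, in which the $D$-module $D^*$ is an ideal of square zero. It is local. Let $\lambda$ vanish on $D$ and be evaluation at the unit on $D^*$. Then $\lambda\circ\mu$ vanishes on $D\otimes D$ and on $D^*\otimes D^*$, and is the evaluation pairing between $D$ and $D^*$. So it is non-degenerate. ∎

**Lemma 4.2.** *Let $T$ be split, and let $i\colon T\to B$ and $i'\colon T\to B'$ be embeddings into finite local algebras. Then there are a Frobenius algebra $F$ and embeddings $j\colon B\to F$ and $j'\colon B'\to F$ with $ji=j'i'$.*

*Proof.* Let $D=B\otimes_TB'$. The natural homomorphisms $B\to D$ and $B'\to D$ agree on $T$. If $\rho'\colon B'\to T$ is a $T$-linear retraction, then $\mathrm{id}\otimes\rho'\colon D\to B\otimes_TT=B$ is a left inverse of $B\to D$. So $B\to D$ is an embedding, and by symmetry so is $B'\to D$. As a nonzero quotient of $B\otimes B'$, the algebra $D$ is finite and local. Embed it in a Frobenius algebra by Lemma 4.1. ∎

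We now apply Fraïssé's construction.

**Lemma 4.3.** *Let $k$ be countable. There is a local algebra $R=R(k)$, the union of a chain $F^{(0)}\subseteq F^{(1)}\subseteq\cdots$ of Frobenius algebras, with the following properties for every split algebra $T$.*

*(a) Given embeddings $a\colon T\to R$ and $i\colon T\to B$ with $B$ finite and local, there is an embedding $j\colon B\to R$ with $ji=a$.*

*(b) For any two embeddings $a,b\colon T\to R$ there is $\alpha\in\mathrm{Aut}(R)$ with $\alpha a=b$.*

*Proof.* A finite algebra is determined by finitely many scalars. So each finite local algebra has, up to isomorphism, only countably many embeddings into finite local algebras.

Start with $F^{(0)}=\mathbf 1$. At stage $m$ we treat one embedding $F^{(n)}\to B$ with $n\le m$. We obtain $F^{(m+1)}$ by amalgamating $F^{(m)}$ and $B$ over $F^{(n)}$, using Lemma 4.2. Arrange the stages so that every such embedding, for every $n$, is eventually treated. The union $R$ then satisfies (a) whenever $a$ is the inclusion of some $F^{(n)}$.

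In general $a(T)\subseteq F^{(n)}$ for some $n$. Amalgamate $F^{(n)}$ and $B$ over $T$ to obtain $F$, and embed $F$ in $R$ over $F^{(n)}$. This proves (a).

Let $\varphi\colon P\to P'$ be an isomorphism between split subalgebras of $R$. By (a), it extends to an embedding of any $F^{(n)}\supseteq P$ into $R$. The image is Frobenius, so the extension is again an isomorphism between split subalgebras. The same applies to $\varphi^{-1}$. Start with $\varphi=ba^{-1}$ and extend it and its inverse alternately, with $n\to\infty$. The union of these maps is the automorphism required in (b). ∎

Taking $T=\mathbf 1$ in (a) shows that every finite local algebra embeds in $R$.

*Proof of Theorem 1.1.* Let $k$ be countable, $R=R(k)$ and $G=U(R)$. Then $G$ is countable, and by Lemma 3.2 it is a locally finite $3$-Engel group of exponent dividing $5$. Define $\Omega_1$ and $\Omega_2$ as in Table 1.

By Lemmas 2.4(a) and 3.1(c), the elements of $\Omega_i$ correspond to the embeddings $T_i\to R$. By Lemmas 4.1 and 4.3, such embeddings exist and $\mathrm{Aut}(R)$ permutes them transitively. Since $\mathrm{Aut}(R)$ acts on $G$ by automorphisms, each $\Omega_i$ lies in a single $\mathrm{Aut}(G)$-orbit.

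For $i=1,2$ embed $T_i\otimes T_1$ in $R$, and let $x,y$ be the generators of its two factors. Since $y^2=0$, equation (2) gives
$$(x*y)^2=x^2+2(x,y).$$
This is nonzero, because its component in the summand $X\otimes X$ of $T_i\otimes T_1$ is $2\delta$. So $\exp x\exp y\in\Omega_2$. The case $i=1$ shows that some element of $\Omega_2$ is a product of two elements of $\Omega_1$. The case $i=2$ shows that some element of $\Omega_1$, namely $\exp y$, is a product of two elements of $\Omega_2$.

A nontrivial characteristic subgroup contains $\Omega_1$ or $\Omega_2$, and hence contains both. So $G$ is characteristically simple, and it is generated by $\Omega_1$, whose elements have abelian normal closures.

In the case $i=2$ we have $x*y-y*x=[x,y]\ne0$. Thus $G'\ne1$, so $G$ is perfect. A finite quotient of $G$ is a perfect $5$-group, and hence is trivial. So $G$ is infinite and has no proper subgroup of finite index.

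If $\Omega_1$ and $\Omega_2$ lay in the same orbit, then every element would have abelian normal closure. Then $G$ would be $2$-Engel, and hence nilpotent by Levi's theorem [L]. This is impossible, as $G$ is perfect. Therefore $\omega(G)=3$, and Table 1 is correct. ∎

## 5. Preparation for a proof of Theorem 1.2

In this section $k=\mathbb F_5$. Our aim is Proposition 5.4, which recovers an algebra $R$ from a group. We use Heineken's theorem [H] that $3$-Engel groups are locally nilpotent.

Let $L$ be a Lie algebra over $\mathbb F_5$ satisfying $[y,x,x,x]=0$. For $a\in L$ let $\hat a$ be the operator $z\mapsto[z,a]$, written on the right. Then $\widehat{[a,b]}=\hat a\hat b-\hat b\hat a$. Let $A_0$ be the algebra of operators generated by $1$ and all $\hat a^2$. The identities in the next lemma are well known; compare [BM, E1].

**Lemma 5.1.** *The algebra $A_0$ commutes with $\hat L$, and $\hat a\hat b\hat a=-2\hat a^2\hat b$. Moreover, $A_0\hat L\subseteq\hat L$, and $A=A_0+\hat L$ is an associative algebra.*

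*Proof.* Linearizing $\hat a^3=0$ gives
$$\hat a^2\hat b+\hat a\hat b\hat a+\hat b\hat a^2=0 .$$
Linearizing $[b,a,a,a]=0$ gives $[b,z,a,a]+[b,a,z,a]+[b,a,a,z]=0$. As an operator identity in $z$ this reads
$$\hat a^2\hat b-3\hat a\hat b\hat a+3\hat b\hat a^2=0 .$$
Eliminating $\hat a\hat b\hat a$ gives $4\hat a^2\hat b+6\hat b\hat a^2=0$. In characteristic $5$ this says $\hat a^2\hat b=\hat b\hat a^2$, and the first sentence follows.

For $c\in A_0$ we have $[z,ac]=-ac\hat z=-a\hat zc=[z,a]c$, so $\hat ac=\widehat{ac}\in\hat L$. Finally, $2\hat a\hat b=(\hat a\hat b+\hat b\hat a)+\widehat{[a,b]}\in A_0+\hat L$. ∎

Let $B=T_2\otimes T_2\otimes T_2$, with generators $x,y,z\in B_1$. This is the symmetric algebra of $X\oplus X\oplus X$, so any three elements of $R_1$, for $R$ local, are the images of $x,y,z$ under a homomorphism $B\to R$.

**Lemma 5.2.** *The Lie algebra $B_1$ is the free $3$-Engel Lie algebra over $\mathbb F_5$ on $x,y,z$. The group $U(B)$ is the free $3$-Engel group of exponent $5$ on $\exp x,\exp y,\exp z$. Both have order $5^{20}$.*

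*Proof.* Let $\Lambda$ be the free $3$-Engel Lie algebra on three generators. It is graded by multidegree. We first show that $\dim\Lambda\le20$.

If $a$ is a generator and $w$ is a word in the three generating operators, then $\hat aw\hat a\in\hat a^2A$ by Lemma 5.1. So each word is a linear combination of words of the same multidegree, each of which is a product of central squares and a word without repeated letters. In particular, a word in which some letter occurs three times is zero.

A homogeneous component of $\Lambda$ that involves the generator $a$ is spanned by the elements $aw$, where $w$ is such a word. If the degree in $a$ is at least $3$, then $w$ is divisible by $\hat a^2$, so $aw=0$. If all the nonzero degrees equal $2$, then $w$ is a multiple of $\hat a$ by an element of $A_0$, and again $aw=0$. There remain the $19$ multidegrees in $\{0,1,2\}^3$ having an entry $1$. Choosing $a$ of degree $1$, we see that each component has dimension at most $1$, except that $(1,1,1)$ has dimension at most $2$. Thus $\dim\Lambda\le20$.

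A component of $B$ whose multidegree has $s$ entries equal to $1$ is isomorphic to $X^{\otimes s}$. Since $X^{\otimes3}\cong\mathbf 1\oplus X\oplus X$, we get $\dim B_1=20$. Up to permuting the variables, the one-dimensional components of $B_1$ are spanned by
$$z,\quad x^2z,\quad x^2y^2z,\quad[y,z],\quad x^2[y,z].$$
These are Lie monomials by Lemma 3.1(d). The elements $[x,y,z]$ and $[x,z,y]$ are linearly independent, as the substitutions $y\mapsto x$ and $z\mapsto x$ show. So $x,y,z$ generate $B_1$, which is $3$-Engel. Hence $B_1\cong\Lambda$.

Let $H$ be the free $3$-Engel group of exponent $5$ on three generators. It is finite by Heineken's theorem. Its associated Lie ring is a $3$-generator algebra over $\mathbb F_5$. Like the Lie ring of any $3$-Engel group, it satisfies the linearized $3$-Engel identity, so it is $3$-Engel because $3!$ is invertible. Thus $|H|\le5^{20}$.

Filter $B_1$ by total degree. On leading terms, the group product and the group commutator of $U(B)$ induce addition and the Lie bracket. So the leading terms of the elements of $\langle\exp x,\exp y,\exp z\rangle$ span a Lie subalgebra containing $x,y,z$, and this subgroup has order $5^{20}$. Therefore $H\to U(B)$ is onto, and it is an isomorphism. ∎

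The following correspondence is due to d'Elbée [E2], who verified it by computer. Lemma 5.2 gives a proof by hand.

**Lemma 5.3.** *Formula (1) makes every $3$-Engel Lie algebra over $\mathbb F_5$ into a $3$-Engel group of exponent dividing $5$. Every such group arises in this way, and the sum and bracket are recovered by two fixed group words.*

*Proof.* The group axioms and the two laws involve at most three variables. They hold for $(B_1,*)$, and hence for every $3$-Engel Lie algebra by Lemma 5.2.

Setting $z=0$ shows that $\exp x$ and $\exp y$ generate $U(T_2\otimes T_2)$. So there are group words $\sigma,\beta$ with
$$\sigma(\exp x,\exp y)=\exp(x+y),\qquad\beta(\exp x,\exp y)=\exp[x,y].$$
By freeness of $B_1$, these words give the sum and bracket in every $3$-Engel Lie algebra.

Conversely, use $\sigma$ and $\beta$ to define a sum and bracket on a $3$-Engel group of exponent dividing $5$. The axioms for a $3$-Engel Lie algebra over $\mathbb F_5$, and formula (1), become group laws in at most three variables. They hold in $U(B)$, and hence in the given group by Lemma 5.2. ∎

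**Proposition 5.4.** *Let $G$ be a $3$-Engel group of exponent $5$ with trivial centre. Then $G\cong U(R)$ for a local algebra $R$ over $\mathbb F_5$ such that every automorphism of $G$ is induced by an automorphism of $R$.*

*Proof.* Write $G=(L,*)$ as in Lemma 5.3. Since $x*y-y*x=[x,y]$, the Lie algebra $L$ has trivial centre, and we identify $L$ with $\hat L$. If $\hat a\in A_0$, then $\widehat{[a,b]}=0$ for all $b$, so $a=0$. Thus $A=A_0\oplus L$. In this associative algebra $A_0$ is central, $A_0L\subseteq L$, and for $x,y\in L$ we have
$$(x,y):=\tfrac12(xy+yx)\in A_0,\qquad xy-yx=[x,y]\in L,\qquad x^3=0.\tag{3}$$
These properties imply the following relations and their cyclic shifts:
$$\begin{aligned}
([x,y],z)&=([y,z],x),\\
[[x,y],z]&=4(y,z)x-4(z,x)y,\\
(x,y)z+(y,z)x+(z,x)y&=0 .
\end{aligned}\tag{4}$$
The first is the $A_0$-component of $(xy)z=x(yz)$. The second follows by expanding and using $uv+vu=2(u,v)$. The third is the linearization of $x^3=0$.

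Define an object $R$ of $\mathcal C$ by $R_0=A_0$ and $R_1=L$. Take the products $R_0R_0$ and $R_0R_1$ from $A$. Since $\delta$ and $\gamma$ give an isomorphism $\mathbf 1\oplus X\to X\otimes X$, we may define $x\cdot y\colon X\otimes X\to R$ by
$$(x\cdot y)\circ\delta=(x,y),\qquad(x\cdot y)\circ\gamma=\tfrac12[x,y].$$
This multiplication is commutative by Lemma 2.2. It is $A_0$-bilinear, so associativity need only be checked for three elements $x,y,z\in R_1$.

Let $W$ be the direct sum of three copies of $X^{\otimes3}$, indexed by the bracketings $(x\cdot y)\cdot z$, $(y\cdot z)\cdot x$ and $(z\cdot x)\cdot y$. These products define a morphism $\pi\colon W\to R$. Let $K$ be the kernel of the epimorphism $W\to X^{\otimes3}$ which forgets the brackets and restores the order of the factors. We must show that $\pi(K)=0$.

We have $\dim K_0=2$ and $\dim K_1=4$. Decomposing each copy of $X^{\otimes3}$ by means of $\delta$ and $\gamma$, we see that $W_0$ has a basis consisting of the formal expression $([x,y],z)$ and its cyclic shifts. Similarly, $W_1$ has a basis consisting of $(x,y)z$, $[[x,y],z]$ and their cyclic shifts. Thus the relations (4) give two independent elements of $W_0$ and four independent elements of $W_1$.

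The algebra $\mathcal E(B)$ satisfies (3), and hence (4). For its generators, $\pi$ is exactly the map that forgets the brackets. So these six elements lie in $K$, and they span $K_0$ and $K_1$. As (4) also holds in $A$, we conclude that $\pi(K)=0$. Hence $R$ is associative.

Let $\mathfrak m$ be the sum of the ideals $xR$ for $x\in R_1$. Each has cube zero, as $S^3X=0$. Since $A_0$ is generated by $1$ and the squares $x^2$, we have $R=\mathbf 1\oplus\mathfrak m$, and $R$ is local. By construction $\mathcal E(R)=A$, so $U(R)\cong(L,*)=G$. Finally, an automorphism of $G$ is an automorphism of $L$ by Lemma 5.3, and $R$ was constructed canonically from $L$. ∎

## 6. Proof of Theorem 1.2

We use three classical results. A $2$-Engel group is nilpotent [L]. A $3$-Engel group with no elements of order $2$ or $5$ is nilpotent [H]. A $3$-Engel $2$-group is soluble [Gu].

*Proof of Theorem 1.2.* We may assume that $G\ne1$. Let $S$ be the set of nontrivial elements with abelian normal closure. It is a non-empty union of orbits and is closed under inversion.

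If $\omega(G)=2$, then $S=G\setminus\{1\}$, so $G$ is $2$-Engel and hence nilpotent. The proper characteristic subgroup $G'$ must be trivial. This proves (a). Suppose now that $\omega(G)=3$.

**Case 1.** *There is a characteristic subgroup $N$ with $1<N<G$.* The orbits are $\{1\}$, $N\setminus\{1\}$ and $G\setminus N$. So $N$ and $G/N$ are hyperabelian $2$-orbit groups. By (a), $G$ is metabelian.

**Case 2.** *The group $G$ is characteristically simple.* We may assume that $G$ is non-abelian, so that it is perfect and has trivial centre. Then $G$ is not $2$-Engel, so $S\ne G\setminus\{1\}$. Hence $S$ is a single orbit, and $S\cup\{1\}$ is not a subgroup. It follows that the third orbit contains a product of two elements of $S$, and therefore consists of such products.

Thus every element of $G$ lies in a product of two abelian normal subgroups. By Fitting's theorem its normal closure has class at most $2$. So $G$ is $3$-Engel and locally nilpotent. The primary components of its torsion subgroup are characteristic, so $G$ is torsion-free or a $p$-group. As $G$ is insoluble, the theorems of Heineken and Gupta force $G$ to be a $5$-group.

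A nontrivial power of an element of $S$ lies in $S$. So some element of $S$, and hence every element of $S$, has order $5$. Every element of $G$ therefore lies in a group of class at most $2$ generated by elements of order $5$. Thus $G$ has exponent $5$, and it is locally finite. Proposition 5.4 completes the proof. ∎

**Lemma 6.1.** *Suppose that, for some $d$, every $d$-generator subgroup of $G$ is nilpotent of class less than $2^{d-1}$. Then $G$ is hyperabelian.*

*Proof.* The hypothesis passes to quotients. Suppose that $G\ne1$ has no nontrivial abelian normal subgroup. Choose $w_1\ne1$, and then choose $g_i$ successively so that $w_{i+1}=[w_i,w_i^{g_i}]\ne1$. The element $w_d$ lies in the $2^{d-1}$th term of the lower central series of $\langle w_1,g_1,\dots,g_{d-1}\rangle$. This is a contradiction. ∎

*Proof of Corollary 1.3.* Groups of exponent $2$ or $3$ are nilpotent. The class of a finite $d$-generator group of exponent $4$, $5$ or $7$ is bounded by a polynomial in $d$, by [GN], [HNV] and [VL] respectively. Apply Lemma 6.1 and Theorems 1.1 and 1.2. ∎

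## 7. Examples of $3$-orbit groups

The proof of Theorem 1.1 works over every countable field $k$ of characteristic $5$. Put $G_k=U(R(k))$.

**Lemma 7.1.** *If $G_k\cong G_{k'}$, then each of the fields $k,k'$ embeds in the other.*

*Proof.* Let $R=R(k)$ and $L=R_1$. By Lemma 5.3 the Lie ring $L$ is determined by $G_k$. So is its centroid $\Gamma$, the ring of additive maps $g\colon L\to L$ with $g[u,v]=[gu,v]$ for all $u,v$. Clearly $k\subseteq\Gamma$. For $\lambda\in k$ we have
$$[g(\lambda u),v]=g[u,\lambda v]=[\lambda gu,v].$$
Since $L$ has trivial centre, every $g\in\Gamma$ is $k$-linear. It suffices to find a unital ring homomorphism $\Gamma\to k$.

We claim that $gx\in(xR)_1$ for all $g\in\Gamma$ and $x\in L$. Suppose that $y=gx\notin(xR)_1$. Choose $F=F^{(n)}$ containing the images of $x$ and $y$. Form the finite local algebra
$$D=F\oplus\bigl((F/xF)\otimes X\bigr),$$
in which the second summand is an ideal of square zero. Let $z\in D_1$ be the inclusion of $\mathbf 1\otimes X$ in that summand. Then $x\cdot z=0$. On the other hand, $y$ is nonzero modulo $xF$, so $y\cdot z$ is a monomorphism. Thus $[x,z]=0$, while $[y,z]\ne0$ by Lemma 3.1(e). By Lemma 4.3(a) we may embed $D$ in $R$ over $F$. Then $[y,z]=g[x,z]=0$, a contradiction.

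It follows that $\Gamma$ preserves $I_1$ for every ideal $I$ of $R$. Fix $x\ne0$ in $L$. By Lemma 2.4(b), the space $(xR)_1/(x\mathfrak m)_1$ has dimension $1$ over $k$. The action of $\Gamma$ on this space gives the required homomorphism. ∎

*Proof of Theorem 1.4.* The algebraic closure of $\mathbb F_5$ has $2^{\aleph_0}$ subfields, and two of them which embed in each other are equal. By Lemma 7.1 the corresponding groups $G_k$ are pairwise non-isomorphic.

Now let $G$ be as in Theorem 1.1, and regard the action of $\mathrm{Aut}(G)$ on $G$ as a two-sorted structure. The set $\Omega_1$ is defined in the language of groups by $g\ne1\wedge\forall h\,([g,g^h]=1)$. The following statements are first-order:

- the group is non-abelian, $3$-Engel and of exponent $5$;
- the second sort acts by automorphisms, with orbits $\{1\},\Omega_1,\Omega_2$;
- each of $\Omega_1,\Omega_2$ contains a product of two elements of the other.

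By the Löwenheim–Skolem theorem there are models whose first sort has any given infinite cardinality. These groups are locally finite by Heineken's theorem, and the remaining properties follow as in Section 4. ∎

Two questions are not settled here. First, we have not removed the word "hyperabelian" from Theorem 1.2 for arbitrary locally finite groups. In particular, we do not decide whether a non-abelian locally finite $2$-orbit group exists. By Corollary 1.3 its exponent would be a prime $p\ge11$.

Second, is there a nontrivial perfect locally finite $p$-group with finitely many automorphism orbits for some $p\ne5$? The object $J_3$ exists in the Verlinde category for every $p\ge5$. However, its symmetric cube has dimension $10$, so Lemma 2.2 fails for $p>5$.
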